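\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathit{SH}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

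\title{\textbf{Cyclic quasi-dilations and log Kodaira dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex affine variety with $c_1(X)=0$. We prove that the wrapped Fukaya category of $X$ is never exact Calabi--Yau when $X$ is of log general type, as conjectured by Li. We also disprove the log Calabi--Yau case of his conjecture: in every dimension at least $4$ there is a log Calabi--Yau variety whose wrapped Fukaya category is exact Calabi--Yau but which has no quasi-dilation, and in odd dimensions at least $13$ there is one with maximal boundary. The first result comes from a construction of holomorphic curves with at most two ends through every point. The second comes from the Seidel element of a free circle action.
\end{abstract}

\section{Introduction}

\subsection{Summary of results}

Let $X$ be a Liouville manifold with $c_1(X)=0$. Its symplectic cohomology carries the BV operator $\Delta$, and receives the marking map
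\[
\bB\colon \SH^\ast_{S^1}(X)\longrightarrow \SH^{\ast-1}(X)
\]
from the $S^1$-equivariant theory. A \emph{quasi-dilation} is a class $b\in\SH^1(X)$ such that $\Delta b$ is invertible; when $\Delta b=1$ it is a dilation in the sense of Seidel--Solomon \cite{ss}. A \emph{cyclic quasi-dilation} is a class $\beta\in\SH^1_{S^1}(X)$ such that $\bB(\beta)$ is invertible. This notion is due to Li \cite{li}, who calls it a cyclic dilation. Since $\Delta$ factors through $\bB$, every quasi-dilation gives a cyclic quasi-dilation.

When $X$ is a smooth affine variety we write $\kappa(X)$ for its log Kodaira dimension. Our two main results are as follows.

\begin{theorem}\label{thm:general}
A smooth affine variety of log general type with $c_1=0$ does not admit a cyclic quasi-dilation over any field.
\end{theorem}

\begin{theorem}\label{thm:cy}
Work over a field of characteristic $0$. For every $n\geq4$ there is a smooth affine log Calabi--Yau variety of dimension $n$ which admits a cyclic quasi-dilation but no quasi-dilation. For odd $n\geq13$ it can be chosen to have maximal boundary.
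\end{theorem}

These decide two of the three cases of the following conjecture. Part (iii) is true and part (ii) is false. Part (i) is not treated here.

\begin{conjecture}[{Li \cite{li}, see Sections 1 and 2.3 there}]\label{conj}
Let $X$ be a smooth affine variety of dimension $n$ with $c_1(X)=0$.
\begin{enumerate}[(i)]
\item If $\kappa(X)=-\infty$, then $X$ admits a cyclic quasi-dilation.
\item If $\kappa(X)=0$, then $X$ admits a cyclic quasi-dilation if and only if it admits a quasi-dilation.
\item If $\kappa(X)=n$, then $X$ admits no cyclic quasi-dilation.
\end{enumerate}
\end{conjecture}

Theorem \ref{thm:general} is a consequence of a statement about arbitrary Liouville domains. It uses McLean's notion of uniruledness, which is recalled in Definition \ref{def:uniruled}.

\begin{theorem}[Theorem \ref{thm:uniruled}]\label{thm:uniruled-intro}
Let $W$ be a Liouville domain. If the image of $\bB$ contains an invertible element of $\SH^\ast(W)$, then $W$ is $(2,\Lambda)$-uniruled for some $\Lambda>0$.
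\end{theorem}

\begin{remark}
\begin{enumerate}
\item Li proved Conjecture \ref{conj}(iii) for varieties that contain an exact Lagrangian torus, and (ii) for surfaces with maximal boundary \cite[Section 2.3]{li}. He also showed that the affine Fermat cubic threefold, which has $\kappa=-\infty$, has a cyclic quasi-dilation and no quasi-dilation.
\item Zhou proved that $W$ is $(1,\Lambda)$-uniruled if the identity lies in the image of $\bB$ \cite[Theorem 3.27]{zh}. This gives (iii) under the additional assumption $\bB(\beta)=1$. Uniruledness by curves with several ends is obtained from rational symplectic field theory by Moreno--Zhou \cite{mz}.
\item The conclusion of Theorem \ref{thm:general} is sharp. If $Y$ is an affine variety of log general type with trivial canonical bundle, then $X=Y\times\CC^\ast$ has $\kappa(X)=\dim X-1$ and admits a cyclic quasi-dilation by Theorem \ref{thm:circle-intro} below.
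\end{enumerate}
\end{remark}

The examples in Theorem \ref{thm:cy} are explicit. For $n=4$ one can take the hypersurface
\begin{equation}\label{eq:four}
\{f(x_0,x_1;y_0,y_1,y_2)=1\}\subset\CC^5,
\end{equation}
where $f$ is a general form of bidegree $(2,3)$. The examples with maximal boundary are the hypersurfaces
\begin{equation}\label{eq:maximal}
X_\eps=\{f(x;y)+\eps\, x_0\cdots x_a\,y_0\cdots y_a=1\}\subset\CC^{a+1}\times\CC^{a+1},
\end{equation}
where $a\geq6$, $f$ is a general form of bidegree $(3,3)$, and $\eps\neq0$ is small.

In characteristic $0$, a Weinstein manifold with $c_1=0$ admits a cyclic quasi-dilation if and only if its wrapped Fukaya category has an exact Calabi--Yau structure. This is proved in \cite[Section 2.2]{li} using Ganatra's cyclic open-closed map \cite{ga}. Our results therefore have the following categorical form.

\begin{corollary}
In characteristic $0$, the wrapped Fukaya category of a smooth affine variety of log general type with $c_1=0$ has no exact Calabi--Yau structure. The varieties in Theorem \ref{thm:cy} have exact Calabi--Yau wrapped Fukaya categories, and no such structure is induced by a quasi-dilation.
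\end{corollary}

\subsection{Outline of the proofs of the main results}

For Theorem \ref{thm:uniruled-intro}, fix a point $p\in W$ and use a Hamiltonian with a minimum at $p$. Suppose that all Floer solutions with output $p$ stay near $p$. Then the coefficient of $p$ defines a functional on Floer cohomology which is non-zero on the identity and vanishes on the ideal generated by the image of $\bB$. This is impossible if that image contains a unit. So some Floer cylinder or pair of pants must leave a neighborhood of $p$. We turn it into a holomorphic curve through $p$ by switching off the Hamiltonian on $W$ in two stages. The curve has at most two ends because the operations used have at most two inputs.

The cyclic quasi-dilations in Theorem \ref{thm:cy} all come from one construction.

\begin{theorem}[Corollary \ref{cor:affine}]\label{thm:circle-intro}
Let $X$ be a smooth affine variety with a free algebraic $\CC^\ast$-action that preserves a nowhere vanishing algebraic volume form. Then $X$ admits a cyclic quasi-dilation over every field.
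\end{theorem}

The unit here is the Seidel element of the action. It is represented by simple non-constant orbits of an autonomous Hamiltonian, and this forces it into the image of $\bB$.

To exclude quasi-dilations we choose $\CC^\ast$-bundles for which the spectral sequence of Ganatra--Pomerleano \cite{gp} has no terms of degree $\pm1$. For the varieties \eqref{eq:maximal} we apply this to the hypersurface $X_0=\{f=1\}$, whose Liouville domain embeds in $X_\eps$ after a deformation.

\subsection*{Conventions}

Cohomology has coefficients in a field $\KK$, which is arbitrary unless stated otherwise. Varieties are complex, connected and of positive dimension. The symplectic invariants of a smooth affine variety $X\subset\CC^N$ are those of its \emph{associated Liouville domain}, the intersection of $X$ with a large ball.

For a Liouville domain $(W,\lambda)$ we write $W^\circ$ for the interior, $\widehat W$ for the completion, and $r$ for the radial coordinate, with $r=1$ on $\partial W$. We set $\omega=d\lambda$ and $\omega(\cdot,X_H)=dH$. The action of a loop is $\mathcal A(x)=-\int x^\ast\lambda+\int H\,dt$. An almost complex structure is of contact type where $\lambda\circ J=dr$. Inputs of Floer operations sit at positive ends and outputs at negative ends. Floer groups are $\ZZ$-graded when a trivialization of the canonical bundle is given, and $\ZZ/2$-graded otherwise.

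\subsection*{Outline}

Section \ref{sec:circle} treats circle actions and proves Theorem \ref{thm:circle-intro}. Section \ref{sec:cy} constructs the examples and proves Theorem \ref{thm:cy}. Theorems \ref{thm:uniruled-intro} and \ref{thm:general} are proved in Section \ref{sec:uniruled}.

\section{Cyclic quasi-dilations from free circle actions}\label{sec:circle}

In Section \ref{sec:floer} we fix notation for the Floer groups and their operations. In Section \ref{sec:seidel} we construct the Seidel element of a circle action, and in Section \ref{sec:exact} we show that it lies in the image of the marking map when the action is free.

\subsection{Floer groups and the marking map}\label{sec:floer}

We refer to \cite{se08,bo,ga} for the constructions in this subsection. A Floer datum on a punctured Riemann surface $\Sigma$ consists of a $1$-form $K$ on $\Sigma$ with values in functions on $\widehat W$, and a $\Sigma$-dependent compatible almost complex structure $J$. The Floer equation for $v\colon\Sigma\to\widehat W$ is
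\begin{equation}\label{eq:floer}
(dv-X_K)^{0,1}=0,
\end{equation}
and the energy of a solution is $E(v)=\frac12\int_\Sigma|dv-X_K|^2$.

A \emph{slope} is a number $\tau>0$ which is not the period of a Reeb orbit. A non-degenerate Hamiltonian equal to $\tau r+\mathrm{const}$ at infinity defines a complex $(\CF^\ast(\tau),\delta_0)$ with cohomology $\HF^\ast(\tau)$. There are further operations $\delta_j$ of degree $1-2j$, for $j\geq1$. They count cylinders for families of Floer data that interpolate between time rotations of the given datum. The equivariant group $\HF^\ast_{S^1}(\tau)$ is the cohomology of
\[
\Big(\CF^\ast(\tau)\otimes\KK[u^{\pm1}]/u\KK[u],\ \sum_{j\geq0}u^j\delta_j\Big),\qquad |u|=2.
\]
The marking map is
\begin{equation}\label{eq:marking}
\bB\Big[\sum_{j=0}^N\beta_ju^{-j}\Big]=\Big[\sum_{j=0}^N\delta_{j+1}\beta_j\Big].
\end{equation}
Together with the map $\bI$ induced by the inclusion of the $u^0$-term, it forms the exact sequence
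\begin{equation}\label{eq:gysin}
\HF^{\ast+1}_{S^1}(\tau)\xrightarrow{\ \bB\ }\HF^\ast(\tau)\xrightarrow{\ \bI\ }\HF^\ast_{S^1}(\tau),
\end{equation}
and $\Delta=\bB\circ\bI$. The pair of pants gives a product $\HF^\ast(\tau)\otimes\HF^\ast(\tau')\to\HF^\ast(\tau+\tau')$. All of these maps commute with continuation, and $\SH^\ast(W)$ and $\SH^\ast_{S^1}(W)$ are the direct limits as $\tau\to\infty$.

\subsection{The Seidel element}\label{sec:seidel}

Suppose that $\RR/\ZZ$ acts on $W$ by diffeomorphisms $g_t$ that preserve $\lambda$, and that the canonical bundle of an invariant compatible almost complex structure has an invariant trivialization. We use this trivialization to grade the Floer groups.

The action extends to $\widehat W$ and preserves $r$. If $\xi$ is its generator, then $\xi=X_\mu$ for $\mu=\lambda(\xi)$. There is a constant $C$ with $|\mu|\leq Cr$ on $\{r\geq1\}$. The function $\mu$ may change sign, so we record the maximum principle that we need. It is a form of Ritter's extended maximum principle \cite{ri}.

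\begin{lemma}\label{lem:max}
Let $v$ solve \eqref{eq:floer}. Suppose that, for large $r$, the structure $J$ is of contact type and $K=r\gamma+\mu\eta$ up to a term independent of the point of $\widehat W$, where $\gamma$ and $\eta$ are $1$-forms on $\Sigma$ with $d\gamma\leq-C|d\eta|$. Then $r\circ v$ is subharmonic wherever it is large.
\end{lemma}

\begin{proof}
We may assume that $K=r\gamma+\mu\eta$. Then $dr(X_K)=0$ and $\lambda(X_K)=K$. Apply $\lambda$ to the equation $J\circ(dv-X_K)=(dv-X_K)\circ j$ to get
\[
-d(r\circ v)\circ j=v^\ast\lambda-K(v).
\]
The exterior derivative of the right hand side is the energy density minus $(r\circ v)\,d\gamma+(\mu\circ v)\,d\eta$. It is therefore non-negative.
\end{proof}

For a slope $\tau$ and $k\in\ZZ$, let $\HF^\ast(\tau,k)$ and $\HF^\ast_{S^1}(\tau,k)$ be the Floer groups of Hamiltonians equal to $\tau r+k\mu+\mathrm{const}$ at infinity. At infinity their time-one map is that of $\tau r$, so their $1$-periodic orbits lie in a compact set. Lemma \ref{lem:max} supplies the $C^0$-bounds for the usual constructions, and we obtain the following.
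\begin{itemize}
\item The exact sequence \eqref{eq:gysin} holds for each pair $(\tau,k)$.
\item There are continuation maps from $(\tau,k)$ to $(\tau',k')$ whenever $\tau'-\tau\geq C|k'-k|$. The pairs $(\tau,0)$ are cofinal in the resulting directed system, so its limits are $\SH^\ast(W)$ and $\SH^\ast_{S^1}(W)$.
\item Taking $\gamma$ and $\eta$ closed on the pair of pants gives products
\[
\HF^\ast(\tau,k)\otimes\HF^\ast(\tau',k')\longrightarrow\HF^\ast(\tau+\tau',k+k').
\]
\end{itemize}
The condition $d\gamma\leq-C|d\eta|$ is convex, so the standard homotopies show that the products and the exact sequences commute with continuation.

The next lemma is Seidel's construction \cite{se97} in the present setting; see \cite{ri,lj} for non-compact and equivariant versions.

\begin{lemma}\label{lem:unit}
For small $\tau>0$, the image of $\HF^0(\tau,1)\to\SH^0(W)$ contains an invertible element.
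\end{lemma}

\begin{proof}
For a map $\theta\colon\Sigma\to\RR/\ZZ$, the substitution $v\mapsto g_\theta(v)$ is a bijection from solutions for the datum $(K,J)$ to solutions for the datum
\[
\big(K\circ g_\theta^{-1}+\mu\,d\theta,\ (g_\theta)_\ast J\big).
\]
It identifies the linearized operators. It preserves the contact type condition, and it preserves degrees because the trivialization of the canonical bundle is invariant.

Taking $\theta=kt$ on the cylinder gives isomorphisms $G_k\colon\HF^\ast(\tau,0)\to\HF^\ast(\tau,k)$. On the pair of pants there is a map $\theta$ equal to $t$ and $-t$ on the two input ends and to $0$ on the output end. It shows that
\[
G_1(1)\cdot G_{-1}(1)=\pm1\in\HF^0(2\tau,0).
\]
So the image of $G_1(1)$ in $\SH^0(W)$ is invertible.
\end{proof}

\subsection{Free actions}\label{sec:exact}

\begin{lemma}\label{lem:vanish}
If the circle action is free, then $\HF^0_{S^1}(\tau,1)=0$ for small $\tau>0$.
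\end{lemma}

\begin{proof}
Choose a Morse function on the manifold $\widehat W/S^1$ which equals $r$ on $\{r\geq1\}$, and let $F$ be $\tau$ times its pullback to $\widehat W$. For small $\tau$ all $1$-periodic orbits of $F$ are constant. They form finitely many non-degenerate critical circles $O_1,\dots,O_m$, with Morse indices $i_1,\dots,i_m\geq0$. The negative normal bundles are trivial, since the circle acts freely and transitively on each $O_l$.

The Hamiltonian $F+\mu$ is autonomous, and its flow is $g_t\circ\phi_F^t$. Its $1$-periodic orbits are therefore the loops $t\mapsto g_t(x)$ with $x\in O_l$. These are non-constant, simple and transversally non-degenerate. The substitution used to define $G_1$ identifies the local Floer cohomology of the $l$-th family with that of the critical circle $O_l$ of $F$. It thus has a generator $e$ of degree $i_l$ and a generator $e'$ of degree $i_l+1$.

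Loop rotation acts freely and transitively on this family. By the standard local computation for a simple orbit of an autonomous Hamiltonian, $\delta_1e'=\pm e$ in the local complex; see \cite[Section 3]{bo} and \cite[Section 2]{gg}. The equivariant differential sends $e'u^{-j}$ to $\pm eu^{1-j}$ for each $j\geq1$. So the local equivariant cohomology is spanned by $e'$ and lies in degree $i_l+1\geq1$.

The action filtration on the equivariant complex of a small perturbation of $F+\mu$ is finite, and its graded pieces compute these local groups. Hence there is no cohomology in degree $0$.
\end{proof}

\begin{theorem}\label{thm:circle}
Let $W$ be a Liouville domain with a free circle action that preserves $\lambda$ and a trivialization of the canonical bundle. Then $W$ admits a cyclic quasi-dilation over every field.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vanish} and \eqref{eq:gysin}, the map $\bB\colon\HF^1_{S^1}(\tau,1)\to\HF^0(\tau,1)$ is onto. Pass to the direct limit and apply Lemma \ref{lem:unit}.
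\end{proof}

\begin{corollary}\label{cor:affine}
Let $X$ be a smooth affine variety with a free algebraic $\CC^\ast$-action that preserves a nowhere vanishing algebraic volume form. Then $X$, graded by this form, admits a cyclic quasi-dilation over every field.
\end{corollary}

\begin{proof}
Generate $\cO(X)$ by weight vectors. This gives a closed embedding $X\subset\CC^N$ for which the action is diagonal. The unit circle then preserves the associated Liouville domain and its Liouville form, and Theorem \ref{thm:circle} applies.
\end{proof}

\section{Log Calabi--Yau varieties without quasi-dilations}\label{sec:cy}

We call a smooth affine variety \emph{log Calabi--Yau} if it is the complement of a reduced divisor $Z$ in a normal projective variety $\overline X$, where $(\overline X,Z)$ is log canonical and $K_{\overline X}+Z\sim0$. Such a variety has trivial canonical bundle and $\kappa=0$. It has \emph{maximal boundary} if, on some simple normal crossings compactification, the polar divisor of the corresponding volume form has a $0$-dimensional stratum.

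Section \ref{sec:bundles} gives a criterion for the vanishing of $\SH^1$ on a $\CC^\ast$-bundle, and the first family of examples. Section \ref{sec:max} treats the hypersurfaces \eqref{eq:maximal}.

\subsection{Principal bundles over divisor complements}\label{sec:bundles}

Let $M$ be a smooth projective variety, let $D\subset M$ be a smooth ample divisor with $-K_M\sim(c+1)D$ for an integer $c\geq0$, and let $\cL$ be a line bundle on $M$. Define
\[
X(M,D,\cL)\coloneqq \cL|_{M\setminus D}\setminus\{\text{zero section}\}.
\]
This is a principal $\CC^\ast$-bundle over an affine variety, so it is affine. Let $\Omega$ be a volume form on $M\setminus D$ with a pole of order $c+1$ along $D$. If $\zeta$ is a local linear coordinate on the fibers, then $\Omega\wedge d\zeta/\zeta$ does not depend on the choice of $\zeta$. It is a $\CC^\ast$-invariant volume form, and we use it to grade $X(M,D,\cL)$.

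Let $S\to D$ be the $T^2$-bundle given by the fiber product of the unit circle bundles of $\cL|_D$ and of the normal bundle of $D$. The following degree count is modeled on Seidel's argument for affine hypersurfaces \cite[Example 2.7]{se14}.

\begin{lemma}\label{lem:degree}
Let $X=X(M,D,\cL)$. Suppose that $H^1(X)=0$ and that $H^{2ck\pm1}(S)=0$ for all $k\geq1$. Then $\SH^1(X)=0$ and $\SH^0(X)\neq0$. In particular $X$ has no quasi-dilation.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{gp}. Suppose that $X$ is the complement, in a smooth projective variety, of a simple normal crossings divisor $D_1\cup\dots\cup D_l$ which is the support of an effective ample divisor. Suppose that $X$ is graded by a volume form with poles of order $a_i$ along $D_i$. Then there is a spectral sequence converging to $\SH^\ast(X)$ with first page
\[
\bigoplus_{\nu\in\ZZ_{\geq0}^l}H^\ast\big(S^\circ_{\operatorname{supp}\nu}\big)\,t^\nu,
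\qquad
|\alpha t^\nu|=|\alpha|+2\sum_i(1-a_i)\nu_i .
\]
Here $S^\circ_I$ is the normal torus bundle of the open stratum indexed by $I$, and $S^\circ_\emptyset=X$.

Compactify our $X$ by $\PP(\cO\oplus\cL)$. The boundary consists of two disjoint sections $D_1,D_2$ and the preimage $D_3$ of $D$. The divisor $D_1+D_2+mD_3$ is ample for large $m$, and the pole orders are $1$, $1$ and $c+1$. The non-empty spaces $S^\circ_I$ are homotopy equivalent to $X$ if $3\notin I$, and to $S$ if $3\in I$. So the part of the first page in total degree $j$ is a sum of copies of $H^j(X)$ and of $H^{j+2ck}(S)$ with $k\geq1$.

By hypothesis this vanishes for $j=\pm1$. Hence $\SH^1(X)=0$, and the non-zero part in degree $0$ survives.
\end{proof}

\begin{proposition}\label{prop:first}
Let $n\geq4$, let $M=\PP^1\times\PP^{n-2}$, let $D$ be a smooth divisor of bidegree $(2,n-1)$, and let $\cL=\cO(-1,-1)$. Then $X=X(M,D,\cL)$ is an $n$-dimensional log Calabi--Yau variety. It admits a cyclic quasi-dilation, and in characteristic $0$ it admits no quasi-dilation.
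\end{proposition}

\begin{proof}
Here $c=0$, so $D_1+D_2+D_3$ is a simple normal crossings anticanonical divisor and $X$ is log Calabi--Yau. Corollary \ref{cor:affine} gives a cyclic quasi-dilation.

Let $\operatorname{char}\KK=0$. The classes $[D]$ and $c_1(\cL)$ are linearly independent in $H^2(M)$. Since $\dim D\geq2$, the Lefschetz theorem shows that $H^1(D)=0$ and that the two classes remain independent in $H^2(D)$. Therefore $H^1(S)=0$.

We also have $H^1(M\setminus D)=0$, and the kernel of $H^2(M)\to H^2(M\setminus D)$ is spanned by $[D]$. So $c_1(\cL)$ is non-zero on $M\setminus D$, and the Gysin sequence gives $H^1(X)=0$. In particular the grading of $X$ is unique. Now apply Lemma \ref{lem:degree}.
\end{proof}

For $n=4$, let $f$ be an equation of $D$. The hypersurface \eqref{eq:four} is a principal $\CC^\ast$-bundle over $M\setminus D$ under the action $(x,y)\mapsto(t^3x,t^{-2}y)$, and the map $(x,y)\mapsto x\otimes y$ identifies it with $X$.

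\subsection{Examples with maximal boundary}\label{sec:max}

Fix $a\geq6$. Let $Q=\PP^a\times\PP^a$ and $\Pi=x_0\cdots x_a\,y_0\cdots y_a$. Choose a form $f$ of bidegree $(3,3)$ such that $\{f=0\}\subset Q$ is smooth and transverse to all toric strata. Define $X_\eps$ by \eqref{eq:maximal}, allowing $\eps=0$. It has dimension $2a+1$.

The hypersurface $X_0$ is smooth because $f$ is homogeneous. For $\eps\neq0$, rescaling the coordinates identifies $X_\eps$ with a level set of $f+\Pi$, at a non-zero level that tends to $0$ with $\eps$. A polynomial has finitely many critical values, so $X_\eps$ is smooth for small $\eps$.

Both $x$ and $y$ are non-zero on $X_\eps$. Hence the action $(x,y)\mapsto(tx,t^{-1}y)$ is free, and it preserves the residue volume form. To describe the quotient, let $z$ be the tautological coordinate on the total space of $\cO_Q(1,1)$, and consider the hypersurfaces
\[
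M_0=\{z^3=f\},\qquad M_\eps=\{z^{a+1}=z^{a-2}f+\eps\Pi\}\quad(\eps\neq0).
\]
They are finite over $Q$, hence projective. Let $D_\eps=\{z=0\}\subset M_\eps$, and let $\cL$ be the pullback of $\cO_Q(-1,0)$. Send $(x,y)\in X_\eps$ to $([x],[y],z)$, where $z$ is the functional with value $1$ on $x\otimes y$. This identifies $X_\eps$ with the complement of the zero section in $\cL|_{M_\eps\setminus D_\eps}$. By adjunction,
\begin{equation}\label{eq:adjunction}
-K_{M_0}\sim(a-1)D_0,\qquad -K_{M_\eps}\sim D_\eps\quad(\eps\neq0).
\end{equation}

\begin{lemma}\label{lem:logcy}
For small $\eps\neq0$, the variety $X_\eps$ is log Calabi--Yau with maximal boundary.
\end{lemma}

\begin{proof}
The variety $M_\eps$ is smooth away from $D_\eps$. The divisor $D_\eps$ is reduced, since it is isomorphic to the toric boundary $\{\Pi=0\}$ of $Q$. Write the equation of $M_\eps$ as $\eps\Pi=z^{a-2}(z^3-f)$. By our choice of $f$, near each point of $D_\eps$ there are analytic coordinates in which it reads
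\[
w_1\cdots w_k=z^{a-2}\qquad\text{or}\qquad w_1\cdots w_k=z^{a-2}w_0 .
\]
These are normal toric hypersurfaces, and $D_\eps$ is contained in their toric boundary. With \eqref{eq:adjunction}, this shows that $(M_\eps,D_\eps)$ is log canonical and $K_{M_\eps}+D_\eps\sim0$.

Over a torus fixed point of $Q$ we have the first form with $k=2a$, and $D_\eps$ is the whole toric boundary. A toric resolution there has a $0$-dimensional stratum, and the volume form has simple poles along all the divisors through it.

Finally, compactify $X_\eps$ by $\PP(\cO\oplus\cL)\to M_\eps$, with boundary the two sections and the preimage of $D_\eps$. This boundary is anticanonical, and the pair is locally the product of $(M_\eps,D_\eps)$ and $(\PP^1,0+\infty)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:X0}
We have $H^1(X_0)=0$, $\SH^1(X_0)=0$ and $\SH^0(X_0)\neq0$.
\end{lemma}

\begin{proof}
The variety $M_0$ is smooth and $D_0\cong\{f=0\}$ is a smooth ample divisor in it. So $X_0=X(M_0,D_0,\cL)$, with $c=a-2$ by \eqref{eq:adjunction}. We first show that the odd cohomology of $S$ and of $X_0$ lies in degrees $2a\pm1$.

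The bundles $\cO(-1,0)$ and $\cO(1,1)$ generate the Picard group of $Q$. So $S$ is the restriction to $\{f=0\}$ of the bundle $S^{2a+1}\times S^{2a+1}\to Q$. By the Lefschetz theorem the pair $(S^{2a+1}\times S^{2a+1},S)$ is $(2a-1)$-connected. Hence $H^j(S)=0$ for $0<j<2a-1$. As $S$ is a closed oriented manifold of dimension $4a$, duality gives $H^j(S)=0$ for $2a+1<j<4a$.

Let $N$ be the unit circle bundle of $\cL$ over the complement of an open tubular neighborhood of $D_0$. It is a compact oriented manifold of dimension $4a+1$ with boundary $S$, and it is homotopy equivalent to $X_0$. Since $X_0$ is affine, it has no homology above degree $2a+1$. Thus
\[
H^j(N,S)\cong H_{4a+1-j}(N)=0\quad\text{for }j<2a,
\]
and $H^j(X_0)$ injects into $H^j(S)$ in this range. This proves the claim.

To apply Lemma \ref{lem:degree} it remains to check that $(a-2)k\notin\{a-1,a,a+1\}$ for $k\geq1$. For $k=1$ this is clear. For $k\geq2$ we have $(a-2)k\geq2a-4\geq a+2$, because $a\geq6$.
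\end{proof}

\begin{proposition}\label{prop:second}
For small $\eps\neq0$ and over every field, $X_\eps$ admits a cyclic quasi-dilation and no quasi-dilation.
\end{proposition}

\begin{proof}
The first statement follows from Corollary \ref{cor:affine}. Choose a ball $B\subset\CC^{2a+2}$ so large that $X_0\cap B$ is the associated Liouville domain of $X_0$. For small $\eps$, the intersection $V=X_\eps\cap B$ is a Liouville deformation of $X_0\cap B$. It is also a Liouville subdomain of the associated domain of $X_\eps$. By Lemma \ref{lem:X0} the grading of $V$ is unique, $\SH^1(V)=0$, and $\SH^0(V)\neq0$.

Viterbo restriction $\SH^\ast(X_\eps)\to\SH^\ast(V)$ is a graded unital ring homomorphism that commutes with $\Delta$. For any $b\in\SH^1(X_\eps)$ it therefore sends $\Delta b$ to $0$ in a non-zero ring. So $\Delta b$ is not invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cy}]
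Combine Proposition \ref{prop:first}, Lemma \ref{lem:logcy} and Proposition \ref{prop:second}.
\end{proof}

\section{Uniruledness and varieties of log general type}\label{sec:uniruled}

This section proves the following statement, in which we do not assume that $c_1(W)=0$.

\begin{theorem}\label{thm:uniruled}
Let $W$ be a Liouville domain. If the image of $\bB$ contains an invertible element of $\SH^\ast(W)$, then $W$ is $(2,\Lambda)$-uniruled for some $\Lambda>0$.
\end{theorem}

Section \ref{sec:setup} recalls the definition and fixes the data. In Section \ref{sec:escape} we find Floer solutions that join a given point to the boundary, and in Section \ref{sec:limit} we pass to a limit that is holomorphic in $W$. The proofs of Theorems \ref{thm:uniruled} and \ref{thm:general} are completed in Section \ref{sec:proof}.

\subsection{Setup}\label{sec:setup}

A compatible almost complex structure $J$ on $W$ is \emph{convex} if there is a function $\phi\colon W\to\RR$ which attains its maximum on $\partial W$, has $\partial W$ as a regular level set, and satisfies $\lambda\circ J=d\phi$ near $\partial W$.

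\begin{definition}[McLean \cite{mc}]\label{def:uniruled}
The domain $W$ is \emph{$(k,\Lambda)$-uniruled} if the following holds. For every convex $J$ and every $p\in W^\circ$ near which $J$ is integrable, there is a non-constant proper $J$-holomorphic map $v\colon R\to W^\circ$ through $p$, where $R$ is a Riemann surface of genus $0$ with $\dim H_1(R;\mathbb Q)\leq k-1$, and $\int_Rv^\ast\omega\leq\Lambda$.
\end{definition}

Assume the hypothesis of Theorem \ref{thm:uniruled}. Since $\SH^\ast$ and $\SH^\ast_{S^1}$ are direct limits, there are slopes $\tau$ and $2\tau$, and classes $\beta\in\HF^\ast_{S^1}(\tau)$ and $g\in\HF^\ast(\tau)$, such that
\begin{equation}\label{eq:relation}
\bB(\beta)\cdot g=1\in\HF^\ast(2\tau).
\end{equation}
Fix $N$ such that $\beta$ has a representative $\sum_{j\leq N}\beta_ju^{-j}$. Equivariant continuation maps preserve this property, so the same $\tau$ and $N$ work for all Floer data with these slopes.

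Fix a smooth function $H$ on $\widehat W$ which vanishes on $W$, is a convex strictly increasing function of $r$ for $r>1$, and equals $\tau r+\mathrm{const}$ for $r\geq2$. The constant $\Lambda$ will depend only on $H$.

Now let $J$ be a convex almost complex structure on $W$ and let $p\in W^\circ$. Extend $J$ to a compatible structure on $\widehat W$ which is of contact type for $r\geq2$. Write $B_\rho$ for the closed ball of radius $\rho$ about $p$ in the associated metric. Fix a small $\rho$ with $B_{2\rho}\subset W^\circ$.

By a \emph{model surface} we mean $\RR\times\RR/\ZZ$, or $\RR\times\RR/2\ZZ$, or a pair of pants presented as a double cover of $\RR\times\RR/\ZZ$ with one branch point and one negative end. Each is a sphere with one negative puncture and at most two positive punctures. Each carries a height function $s$ and a closed $1$-form $dt$, and its sublevel sets $\{s\leq s_0\}$ are connected. We write $\ell\in\{1,2\}$ for the total length of a level set.

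For a function $G$ on $\widehat W$, a \emph{$G$-solution} is a finite energy solution of \eqref{eq:floer} on a model surface, for the datum $(G\,dt,J)$, with image in $\{r\leq2\}$. Its energy density is
\begin{equation}\label{eq:density}
d\big(v^\ast\lambda-(G\circ v)\,dt\big).
\end{equation}
So its energy between two heights is the total action at the lower height minus the total action at the upper height.

We will twice use the following standard compactness statement. Let $v_i$ be solutions on a model surface with image in $\{r\leq2\}$ and energy at most $\Lambda$, for Floer data that converge uniformly with all derivatives to $(G\,dt,J)$. Let $s_i\in\RR$, and translate the height function so that $s_i$ becomes $0$. There is no sphere bubbling since $\omega$ is exact, so a subsequence converges in $C^\infty_{\mathrm{loc}}$. The limit is a $G$-solution, except when the branch point tends to height $-\infty$, in which case it is a pair of $G$-solutions on two cylinders. Its total energy is at most $\Lambda$.

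\subsection{Solutions that reach the boundary}\label{sec:escape}

For $0<\eps<\rho$, choose a function $f_\eps\leq0$ supported in $B_\eps$ with a non-degenerate global minimum at $p$. After rescaling, we may assume that $f_\eps\to0$ in $C^\infty$ as $\eps\to0$, and that $f_\eps$ is as $C^2$-small as we like. In particular all its orbits of period at most $2$ are constant. Put $H_\eps=H+f_\eps$.

\begin{lemma}\label{lem:escape}
There is a constant $\Lambda$, depending only on $H$, with the following property. For each $\eps$ there is an $H_\eps$-solution $v_\eps$ of energy at most $\Lambda$ which converges to $p$ at its negative end and whose image is not contained in $W$.
\end{lemma}

\begin{proof}
Fix $\eps$, and let $B'\subset B_\eps$ be a closed ball about $p$ that contains no other critical point of $f_\eps$.

Choose a sequence of regular Floer data for $\CF^\ast(\tau)$, for $\CF^\ast(2\tau)$, for the operations $\delta_1,\dots,\delta_{N+1}$ and for the product, converging to $(H_\eps\,dt,J)$. Here the generators of $\CF^\ast(2\tau)$ are parametrized by $\RR/2\ZZ$. We take the Hamiltonians of the two complexes to be of the usual admissible kind. They agree with $H_\eps$ on $B'$, they are autonomous $C^2$-small Morse functions on $W$, and outside $W$ they are increasing functions of $r$ with a small time-dependent perturbation near the non-constant orbits. Then $p$ is the only generator contained in $B'$, and the identity is represented by the sum of the local minima.

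For $r\geq2$ we do not perturb the Hamiltonian term and we keep the almost complex structures of contact type, so all solutions lie in $\{r\leq2\}$. The actions of the generators are bounded in terms of $H$, and the curvature terms in the energy identity tend to $0$. So all the solutions counted by these operations have energy at most a constant $\Lambda$ that depends only on $H$.

We claim that, for each member of the sequence, one of $\delta_0,\dots,\delta_{N+1}$ or the product counts a solution with output $p$ that is not contained in $B'$. Suppose not. Then every solution with output $p$ has all its inputs equal to $p$. Let $e_p$ denote the coefficient of $p$ in a cochain. The operations $\delta_j$ are odd, so they have no matrix entry from $p$ to $p$. It follows that
\[
e_p\circ\delta_j=0\quad(0\leq j\leq N+1),\qquad e_p(x\cdot y)=m\,e_p(x)\,e_p(y)
\]
for some $m\in\KK$. In particular $e_p$ descends to $\HF^\ast(\tau)$ and $\HF^\ast(2\tau)$. By \eqref{eq:marking} it vanishes on $\bB(\beta)$, and then \eqref{eq:relation} gives $e_p(1)=0$. But $e_p(1)=1$, since $p$ is a local minimum. This proves the claim.

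Let $v_i$ be the solutions given by the claim, and let $s_i$ be the lowest height at which $v_i$ meets $\partial B'$. Translate by $s_i$ and pass to a limit. Let $v_\eps$ be a component of the limit that meets $\partial B'$ at height $0$. It is an $H_\eps$-solution and maps $\{s\leq0\}$ into $B'$. Since $p$ is the only periodic orbit in $B'$ of period at most $2$, the map $v_\eps$ converges to $p$ at its negative end. It is not constant, so $E(v_\eps)>0$.

Suppose that the image of $v_\eps$ lies in $W$. Along a sequence of heights tending to $+\infty$, its loops converge to periodic orbits in $W$, and these are constant. Their total action is at least $\ell f_\eps(p)$, because $p$ is the global minimum. The action at the negative end equals $\ell f_\eps(p)$. Hence $E(v_\eps)\leq0$, a contradiction.
\end{proof}

\subsection{The holomorphic limit}\label{sec:limit}

We use the monotonicity lemma \cite[Proposition 4.3.1]{si} in the following form. There is $c_0>0$ such that, for small $\eta$, a non-constant $J$-holomorphic curve that is proper in a ball of radius $\eta$ and passes through its center has area at least $c_0\eta^2$.

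\begin{lemma}\label{lem:limit}
There is an $H$-solution $v$ of energy at most $\Lambda$ which extends over its negative puncture $z_0$, has $v(z_0)=p$, and is $J$-holomorphic and non-constant near $z_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:escape} there is a lowest height at which $v_\eps$ meets $\partial B_\rho$. Translate so that this height is $0$, and take a limit $v$ along a sequence $\eps\to0$. The limit has one or two components. It maps $\{s\leq0\}$ into $B_\rho$, where $H=0$, so it is $J$-holomorphic there. By removal of singularities it extends over its negative punctures. Call the values $p_1$ and $p_2$, with $p_1=p_2$ if there is only one component.

We claim that $p_1=p_2=p$. Suppose that $p_1\neq p$, say. Choose $\rho'<\operatorname{dist}(p,p_1)$ and a small $\eta>0$ such that $\partial B_{\rho'}$ has distance more than $2\eta$ from each of $p$, $p_1$ and $p_2$.

Let $T$ be large, and then let $\eps<\eta$ be small. The loops $v_\eps(\{s=-T\})$ lie within distance $\eta$ of $\{p_1,p_2\}$, and one of them lies within distance $\eta$ of $p_1$. The set $v_\eps(\{s\leq-T\})$ is connected and has $p$ in its closure, so it contains a point $q\in\partial B_{\rho'}$. The ball of radius $\eta$ about $q$ is disjoint from $B_\eps$ and from the boundary loops. So $v_\eps|_{\{s\leq-T\}}$ is proper and $J$-holomorphic over this ball, and its energy is at least $c_0\eta^2$.

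On the other hand, by \eqref{eq:density} this energy equals
\[
\ell f_\eps(p)+\int_{\{s=-T\}}\big(v_\eps^\ast\lambda-(f_\eps\circ v_\eps)\,dt\big).
\]
As $\eps\to0$ this converges to $\int_{\{s=-T\}}v^\ast\lambda$, which tends to $0$ as $T\to\infty$. This contradiction proves the claim.

Now keep a component of $v$ that meets $\partial B_\rho$ at height $0$. On the connected set $\{s\leq0\}$ it is holomorphic and non-constant, so it is non-constant near $z_0$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:uniruled}]
Let $v$ be given by Lemma \ref{lem:limit}. Suppose that, along some sequence tending to a positive puncture, $v$ converges to a point $q\in W^\circ$. The loops through the points of this sequence subconverge to a periodic orbit of $H$ through $q$, which is constant. The energy on the tail of the end tends to $0$. By monotonicity, the cylinders between these loops eventually stay in any given ball about $q$. So $v$ is holomorphic near the puncture and extends over it.

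Fill in $z_0$ and all such punctures. We obtain a map $v\colon S^2\setminus\Gamma\to\widehat W$ with $|\Gamma|\leq2$, and near each point of $\Gamma$ it eventually leaves every compact subset of $W^\circ$. Let $R$ be the component of $v^{-1}(W^\circ)$ that contains $z_0$. Then $v\colon R\to W^\circ$ is proper, $J$-holomorphic and non-constant. It passes through $p$ and has area at most $\Lambda$. It remains to show that $\dim H_1(R;\mathbb Q)\leq1$. For this we use the integrated maximum principle, as in \cite[Lemma 7.2]{as}.

Let $\phi$ be the function in the definition of convexity. Let $b<\max\phi$ be a regular value of $\phi\circ v|_R$ close to $\max\phi$, and let $R_b$ be the component of $\{\phi\circ v\leq b\}\subset R$ that contains $z_0$. By properness, $R_b$ is a compact connected subsurface of $S^2$ with smooth boundary. The closure of its complement is a disjoint union of closed disks.

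Suppose that one of these disks, $U$, contains no point of $\Gamma$. The form $(H\circ v)\,dt$ is smooth on $U$, since $H\circ v$ vanishes near the filled punctures. It also vanishes near $\partial U$. Integrating the non-negative form \eqref{eq:density} gives
\[
0\leq\int_{\partial U}v^\ast\lambda=-\int_{\partial U}d(\phi\circ v)\circ j,
\]
where we used that $v$ is holomorphic near $\partial U$ and that $\lambda=-d\phi\circ J$ there. If $\zeta$ is a positively oriented tangent vector to $\partial U$, then $j\zeta$ points into $U$, and $\phi\circ v$ has positive derivative in that direction. The right hand side is therefore negative, a contradiction.

So each disk contains a point of $\Gamma$, and there are at most two disks. Thus $\dim H_1(R_b;\mathbb Q)\leq1$. The surfaces $R_b$ exhaust $R$ as $b\to\max\phi$, so the same bound holds for $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
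Let $X$ be a smooth affine variety with a cyclic quasi-dilation. By Theorem \ref{thm:uniruled}, its associated Liouville domain is $(2,\Lambda)$-uniruled. McLean proved that in this case every point of $X$ lies in the image of a non-constant morphism from $\PP^1$ minus at most two points \cite[Theorem 2.5]{mc}. A variety with this property has $\kappa(X)\leq\dim X-1$ \cite[Lemma 7.1]{mc}. So $X$ is not of log general type.
\end{proof}

We conclude by comparing these arguments with the earlier ones. When $\bB(\beta)=1$, as in \cite{zh}, only operations with one input are needed, and the resulting curves are planes. For a general unit, multiplication by its inverse adds a second input, and the example of $(\CC^\ast)^n$ shows that a second end cannot be avoided. Li's argument for varieties of log general type uses an exact Lagrangian torus, whereas ours uses only a point of $W$.

Li's proof of Conjecture \ref{conj}(ii) for surfaces with maximal boundary rests on the fact that the symplectic cochain complex lies in degrees $0$, $1$ and $2$. Our examples do not decide whether that statement still holds for threefolds. In dimension $3$ the divisor $D$ of Section \ref{sec:bundles} is a curve, so $H^1(S)\neq0$ and Lemma \ref{lem:degree} does not apply with $c=0$. We also do not know the smallest dimension of a counterexample with maximal boundary.

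\end{document}
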